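\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[Affine Pavings for Quiver Moduli]
{Affine Pavings for Moduli of Point Configurations \\
and Related Quiver Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
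Reineke conjectured that the moduli space of stable representations of a
quiver has an affine paving whenever the dimension vector is coprime for
the stability. We prove this for acyclic quivers, every coprime stability,
and a class of dimension vectors containing all those with entries at most
three and all those for which each arrow has an end of dimension one.
The general case remains open. We then deduce that, in the absence of
strictly semistable points, the moduli space of weighted points in any
projective space and the quotient of any flag variety of type $A$ by a
maximal torus have affine pavings.
\end{abstract}

\maketitle

\section*{{\bf Introduction}}

The {\it moduli spaces of quiver representations} were constructed by King
\cite{Kin94}. Let $Q$ be a quiver without oriented cycles, let $d$ be a
dimension vector, and let $\theta$ be a linear form with $\theta(d)=0$.
One says that $d$ is {\it $\theta$-coprime} if $\theta(e)\ne0$ for every
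dimension vector $0<e<d$. In this case the stable representations of
dimension $d$ are parametrized by a smooth projective variety
$M^\theta(Q,d)$. The most classical examples are Mumford's moduli spaces
of weighted points in $\PP^{r-1}$ \cite{MFK94}.

These varieties share many properties with Grassmannians. In \cite{KW95},
King and Walter showed that their cohomology is spanned by algebraic
cycles. In \cite{Sch01}, Schofield proved that they are rational, and in
\cite{Rei03}, Reineke computed their Betti numbers. Reineke conjectured
that they have {\it affine pavings}, that is, filtrations by closed subsets
whose successive differences are affine spaces (see \cite{Rei08}; a parallel
problem for quiver Grassmannians is studied in \cite{CEFR21}).

The known pavings come from two sources. When stability means that a
representation is generated by a framing, cells are given by monomial bases
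\cite{Rei05, ER09}. Otherwise one uses the torus which rescales the arrows.
This settles the toric case, in which all $d_i\le1$ \cite{Hil98}, and more
generally the cases in which the fixed locus is already known to be paved
\cite{Wei13, KW19, BF22}. If the underlying graph of $Q$ is a tree, however,
this torus acts trivially. In particular, it gives no information on the
moduli spaces of points in $\PP^{r-1}$.

In this paper, we prove the conjecture for every coprime stability under
the following hypothesis (Theorem \ref{thm:quiver}): {\it each connected
component of the full subquiver on the vertices with $d_i\ge2$ either has
at most one arrow, or has $d_i\le3$ at all its vertices}. We do not prove
the conjecture for arbitrary dimension vectors; see Remark \ref{rem:open}.

We first put a filtration on the space at each vertex. An arrow starting at
a vertex of dimension one determines a vector $v$. We raise the weight of
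$v$ in the filtration and lower the weight of the starting vertex by the
same amount. The main point is that no representation becomes stable during
this process, while every stable representation eventually loses its
stability. Thus the moduli space is exhausted by the loci removed at the
successive walls. We then describe these loci in terms of two smaller
moduli spaces, and obtain the paving by induction.

The description of a wall by extensions of two stable objects is familiar
from the variation of quotients \cite{Tha96, DH98}. For points on a line,
our process is an algebraic counterpart of the use of the length of a
diagonal in the study of polygon spaces \cite{Kly94, HK98}; for the
symplectic geometry in higher rank, see \cite{FM05}.

Finally, we apply the result to quotients of products of flag varieties.
We obtain affine pavings of $(\PP^{r-1})^n\git SL_r$ for all $r$ and $n$,
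of the quotients of all products of flag varieties of $SL_3$, and of the
torus quotients of all flag varieties of type $A$, for every ample
linearization without strictly semistable points.

\section{{\bf Filtered Representations}}

All varieties are reduced and defined over $\C$. A {\it stratification} of
a variety is a finite partition $Z_1\sqcup\dots\sqcup Z_m$ such that every
$Z_1\cup\dots\cup Z_j$ is closed. A variety is {\it paved} if it has a
stratification whose non-empty strata are affine spaces. A product of paved
varieties is paved, and so is a variety having a stratification with paved
strata.

A {\it filtration} of a finite-dimensional vector space $V$ is a decreasing
family of subspaces $(V^s)_{s\in\R}$ such that $V^s=V$ for $s\ll0$,
$V^s=0$ for $s\gg0$, and $V^s=\bigcap_{s'<s}V^{s'}$. Set
$V^{>s}=\bigcup_{s'>s}V^{s'}$ and $\gr^sV=V^s/V^{>s}$. The {\it weights}
of $V$ form the multiset in which $s$ occurs $\dim\gr^sV$ times, and
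$\deg V$ is their sum. For $s_0\ll0$, we have
\begin{equation}\label{eq:deg}
\deg V=s_0\dim V+\int_{s_0}^\infty\dim V^s\,ds .
\end{equation}
For $v\ne0$, set $\wt(v)=\max\{s\,;\,v\in V^s\}$, and set
$\wt(0)=\infty$.

A subspace $K$ is filtered by $K\cap V^s$, and $V/K$ by the images of the
$V^s$. The weights of $V$ are those of $K$ together with those of $V/K$.
The dual space is filtered by $(V^*)^s=(V^{>-s})^\perp$. A linear map
$f\colon V\to V'$ is {\it filtered} if $f(V^s)\subset V'^s$ for all $s$.
If such a map is bijective, then $\deg V\le\deg V'$ by \eqref{eq:deg}.

\begin{defi}
A {\it datum} $D=(Q,W,R)$ consists of the following.
\begin{enumerate}
\item A finite quiver $Q$ without oriented cycles, with vertex set $I$ and
arrow set $\Omega$.
\item A family $W=(W_i)_{i\in I}$ of non-empty finite multisets of real
numbers whose total sum is zero. We set $d_i=|W_i|$, and call $i$
{\it thin} if $d_i=1$ and {\it thick} otherwise.
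\item A set $R$ of paths $p\xrightarrow{c}i\xrightarrow{c'}p'$, called
{\it relations}. We require that $p$ and $p'$ are thin, that each of them
meets only one arrow of $Q$, and that distinct relations have no arrow in
common.
\end{enumerate}
\end{defi}

A {\it representation of type $D$} is a representation $X$ of $Q$ in which
each $X_i$ has a filtration with weights $W_i$, and $X_{c'}X_c=0$ for each
relation. The maps $X_c$ need not be filtered. A {\it morphism} is a
morphism of representations of $Q$ whose components are filtered. Taking
dual spaces gives a representation of the {\it dual datum}, in which the
arrows are reversed and the weights change sign.

For a subrepresentation $K\subset X$, set $\deg K=\sum_i\deg K_i$. We call
$X$ {\it semistable} (resp.\ {\it stable}) if $\deg K\le0$ (resp.\
$\deg K<0$) for all $0\ne K\ne X$. Both properties are preserved by
duality. They are open in families, since Grassmannians are projective and
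$\deg K$ is upper semicontinuous by \eqref{eq:deg}. A stable representation
is not a direct sum of two non-zero filtered representations.

A {\it subfamily} of $W$ is a family of submultisets of the $W_i$. A
non-empty subfamily with sum zero defines a datum: we delete the vertices
at which it is empty, and the arrows and relations meeting them.
Representations of this datum are extended by zero to $Q$.

\begin{lem}\label{lem:hom}\hfill
\begin{enumerate}
\item Let $0\ne K\ne X$ and $\deg K=0$. Then $X$ is semistable if and only
if $K$ and $X/K$ are semistable.
\item A non-zero morphism between stable representations is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For a subrepresentation $L\subset X$, we have
$\deg L\le\deg(L\cap K)+\deg\bigl((L+K)/K\bigr)$, with equality if
$L\subset K$ or $L\supset K$.

(b) If $f\colon K\to C$ is such a morphism, then
$0\le\deg(K/\Ker f)\le\deg f(K)\le0$. Hence $\Ker f=0$ and $f(K)=C$.
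\end{proof}

\section{{\bf Moduli Spaces}}

Let $w_{i,1}>w_{i,2}>\cdots$ be the distinct elements of $W_i$, and let
$m_{i,k}$ be their multiplicities.

\begin{defi}
A datum is {\it coprime} if no non-empty proper subfamily of $W$ has sum
zero. It is {\it generic} if $\gcd(m_{i,k})=1$ and every rational linear
relation among the numbers $w_{i,k}$ is a multiple of
$\sum m_{i,k}w_{i,k}=0$.
\end{defi}

A generic datum is coprime. For a coprime datum, we have $\gcd(m_{i,k})=1$
and every semistable representation is stable. In the next lemma, a
filtration is identified with its underlying flag.

\begin{lem}\label{lem:perturb}
Suppose that $\gcd(m_{i,k})=1$ and that every semistable representation of
type $D$ is stable. Then a small change of the $w_{i,k}$ makes $D$ generic
without changing the stable representations.
\end{lem}
\begin{proof}
Generic choices are dense in the hyperplane $\sum m_{i,k}w_{i,k}=0$. A
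small change preserves the sign of every non-zero sum of a subfamily. Hence
stable representations remain stable, and those which are not semistable
remain so.
\end{proof}

\begin{prop}[\cite{Kin94}]\label{prop:King}
Under the assumptions of Lemma $\ref{lem:perturb}$, the stable
representations of type $D$ have a projective moduli space $M(D)$ with a
universal family, unique up to tensoring with a line bundle. If
$R=\emptyset$, then $M(D)$ is smooth, and it is irreducible or empty.
\end{prop}
\begin{proof}
We may assume that $D$ is coprime, and then that its weights are integers.
Regard the filtration of $X_i$ as a chain of new vertices and arrows
$X_i^{w_{i,1}}\to X_i^{w_{i,2}}\to\dots\to X_i$. Give the $k$-th new vertex
the weight $w_{i,k}-w_{i,k+1}>0$, and give $i$ the smallest element of
$W_i$. In a semistable representation of the enlarged quiver the new maps
are injective, and its (semi)stability is the one defined above. The
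enlarged quiver is acyclic and the dimension vector is indivisible, so
King's construction gives a smooth projective fine moduli space, which is a
quotient of an open subset of a vector space. The relations define a closed
subvariety of it.
\end{proof}

If a weight has multiplicity one, we can normalize the universal family so
that the corresponding graded piece is the trivial line bundle. Then $M(D)$
classifies families with a trivialization of this piece.

If $R=\emptyset$ and $W_i$ consists of $d_i$ copies of $\theta_i$, then
$M(D)=M^\theta(Q,d)$, up to the choice of sign in the definition of
stability.

We will also need a second flag at a vertex $x$. Let
$0=r_0<r_1<\dots<r_m\le d_x$ and $\alpha_1,\dots,\alpha_m>0$. Consider
representations $X$ with an additional flag
$G_1\subset\dots\subset G_m\subset X_x$, $\dim G_k=r_k$, and replace the
degree of $K\subset X$ by
\begin{equation}\label{eq:extra}
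\deg K+\sum_k\alpha_k\dim(K_x\cap G_k).
\end{equation}
Here we assume that \eqref{eq:extra}, rather than $\deg K$, vanishes for
$K=X$.

\begin{lem}\label{lem:extra}
Each of the following constructions gives a datum whose semistable
{\rm(}resp.\ stable{\rm)} representations correspond, also in families, to
the semistable {\rm(}resp.\ stable{\rm)} pairs $(X,G)$.
\begin{enumerate}
\item Add a vertex $y$ and an arrow $y\to x$. The weights at $y$ are the
numbers $\alpha_k+\dots+\alpha_m$, with multiplicities $r_k-r_{k-1}$.
\item Suppose that all $r_k$ lie in $\{1,d_x-1,d_x\}$. If $r_k=d_x$, add
$\alpha_k$ to the weights at $x$. If $r_k=1<d_x$, add a thin vertex $p$ of
weight $\alpha_k$ and an arrow $p\to x$. If $1<r_k=d_x-1$, add a thin
vertex $p'$ of weight $-\alpha_k$ and an arrow $x\to p'$, and add
$\alpha_k$ to the weights at $x$. If both $p$ and $p'$ occur, add the
relation $p\to x\to p'$.
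\end{enumerate}
\end{lem}
\begin{proof}
The signs of the new weights show that, in a semistable representation, the
maps starting at $y$ and $p$ are injective and the map ending at $p'$ is
surjective. Their images and kernel give the flag $G$. Among the
subrepresentations which restrict to a given $K\subset X$, there is a unique
one of largest degree, and this degree is \eqref{eq:extra}. It is zero for
$K=0$ and the whole representation for $K=X$. The assertion follows.
\end{proof}

We apply this lemma only when $x$ is thick, so that $x$ is not an end point
of a relation.

\section{{\bf Raising a Vector}}

\begin{defi}
A {\it marking} of $D$ is a pair $(a,o)$, where $a$ is an arrow and $o$ is
a thin end of $a$. If $a$ belongs to a relation $p\to i\to p'$, we require
that $o\in\{p,p'\}$.
\end{defi}

Let $x$ be the other end of $a$, and identify $X_o$ with $\C$. Then $X_a$
is an element $v$ of $X_x$ or of $X_x^*$, according to the direction of
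$a$. For $w\in\R\cup\{\infty\}$, set
\[ M(D)_w=\{X\in M(D)\,;\,\wt(v)=w\}. \]
These subsets, in decreasing order of $w$, form a stratification of $M(D)$.
The stratum $M(D)_\infty$ is the moduli space of the datum obtained by
deleting $a$, together with the relation containing it, if any.

In this section and the next, we assume that $D$ is generic, and we fix a
marking with $a\colon o\to x$ and a weight $w\in W_x$. Let $u$ be the
weight at $o$.

Let $X$ be a representation of type $D$ with $\wt(v)=w$. For $t\ge0$, we
define $X(t)$ by changing the weight of $X_o$ to $u-t$ and setting
\begin{equation}\label{eq:raise}
X(t)_x^s=\begin{cases}
X_x^s\oplus\C v&\text{if } w<s\le w+t,\\
X_x^s&\text{otherwise.}
\end{cases}
\end{equation}
The maps and the other filtrations are unchanged. Let $W^\circ$ be the
family obtained from $W$ by removing $u$ at $o$ and one copy of $w$ at $x$.
The weights of $X(t)$ are $W^\circ$, together with $w+t$ at $x$ and $u-t$
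at $o$. We write $\deg_tK$ for the degree of $K$ in $X(t)$.

\begin{lem}\label{lem:mono}
For a subrepresentation $K\subset X$, set $\chi_K(s)=1$ if
$v\in K_x+X_x^s$, and $\chi_K(s)=0$ otherwise.
\begin{enumerate}
\item We have
\[ \deg_tK=\deg K+\int_w^{w+t}\chi_K(s)\,ds-t\dim K_o . \]
\item The function $t\mapsto\deg_tK$ is non-decreasing, and it is constant
if $K_o\ne0$.
\item If $X$ is stable, there is a unique $\tau(X)>0$ such that $X(t)$ is
stable exactly for $t<\tau(X)$. The representation $X(\tau(X))$ is
semistable.
\end{enumerate}
\end{lem}
\begin{proof}
For $s>w$, we have $v\notin X_x^s$, and hence
\[ \dim\bigl(K_x\cap(X_x^s\oplus\C v)\bigr)
=\dim(K_x\cap X_x^s)+\chi_K(s). \]
Together with \eqref{eq:deg}, this gives (a). If $K_o\ne0$, then $v\in K_x$
and $\chi_K=1$, which proves (b).

By (a), only finitely many functions $t\mapsto\deg_tK$ occur, and they are
continuous. Let $K$ be the subrepresentation generated by $v$. Since $Q$
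has no oriented cycles, we have $K_o=0$, so that $\deg_tK=\deg K+t$ tends
to infinity. Now (c) follows from (b).
\end{proof}

\begin{defi}
A {\it wall} is a subfamily $J$ of $W^\circ$, possibly empty, such that the
number $\sigma_J=-\sum J$ is greater than $w$. We set $\tau_J=\sigma_J-w$
and
\[ W'_J=J\cup\{\sigma_J\text{ at }x\},\qquad
W''_J=(W^\circ\setminus J)\cup\{u-\tau_J\text{ at }o\}. \]
Both families have sum zero. We denote the corresponding data by $D'_J$ and
$D''_J$.
\end{defi}

\begin{lem}\label{lem:wall}\hfill
\begin{enumerate}
\item We have $\sigma_J\notin W_x$, and $\sigma_J\ne\sigma_{J_1}$ for
distinct walls $J$ and $J_1$.
\item The only non-empty proper subfamilies of $W'_J\cup W''_J$ with sum
zero are $W'_J$ and $W''_J$. In particular, $D'_J$ and $D''_J$ are coprime.
\end{enumerate}
\end{lem}
\begin{proof}
An equality as in (a) would be a non-trivial rational relation among the
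weights of $D$ which does not involve $u$. This is impossible since $D$ is
generic.

For (b), consider the two weights $w+\tau_J$ and $u-\tau_J$. A subfamily
containing both or neither of them has the same sum as the corresponding
subfamily of $W$, and $D$ is coprime. A subfamily with sum zero containing
only the first is $W'_J$ by (a). The remaining case follows by taking
complements.
\end{proof}

\begin{prop}\label{prop:break}
Let $X$ be a representation of type $D$ with $\wt(v)=w$.
\begin{enumerate}
\item If $X$ is stable, then $\tau(X)=\tau_J$ for a unique wall $J$.
\item For a wall $J$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $X$ is stable and $\tau(X)=\tau_J$.
\item[(ii)] $X(\tau_J)$ has a subrepresentation $K$ with weights $W'_J$
such that $K$ and $C=X(\tau_J)/K$ are stable.
\end{itemize}
In this case, $K$ is the only subrepresentation of $X(\tau_J)$ with weights
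$W'_J$, and $\Hom(K,C)=\Hom(C,K)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $X$ is stable, and set $\tau=\tau(X)$ and $\sigma=w+\tau$.
There is a subrepresentation $0\ne K\ne X$ with $\deg_\tau K=0$ and
$\deg_tK<0$ for $t<\tau$. By Lemma \ref{lem:mono}, we have $K_o=0$, and
$\chi_K(s)=1$ for values $s<\sigma$ arbitrarily close to $\sigma$. Hence
$v\in K_x+X_x^\sigma$, and
\[ K_x\cap X(\tau)_x^\sigma\supsetneq K_x\cap X_x^\sigma
\supset K_x\cap X(\tau)_x^{>\sigma}. \]
Thus $\sigma$ is a weight of $K_x$ in $X(\tau)$. The remaining weights of
$K$ form a wall $J$ with $\sigma_J=\sigma$, and this wall is unique by
Lemma \ref{lem:wall}(a). The representations $K$ and $X(\tau)/K$ are
semistable by Lemma \ref{lem:hom}(a), and hence stable by Lemma
\ref{lem:wall}(b). This proves (a), and shows that (i) implies (ii).

Assume (ii). Then $X(\tau_J)$ is semistable by Lemma \ref{lem:hom}(a).
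Hence $X$ is semistable by Lemma \ref{lem:mono}(b), and therefore stable.
Let $0\ne L\ne X$ satisfy $\deg_{\tau_J}L=0$. We have $L_o=0$ by Lemma
\ref{lem:mono}(b), so $L$ has weights $W'_J$ in $X(\tau_J)$. Since
$\sigma_J\notin W_x$, the space $\gr^{\sigma_J}X(\tau_J)_x$ is spanned by
the class of $v$. It follows that $v\in L_x+X_x^{>\sigma_J}$, and that
$\deg_tL=t-\tau_J$ for $t\le\tau_J$. Therefore $X(t)$ is stable for
$t<\tau_J$, which proves (i).

Finally, $K_o=0$ and $C_o\ne0$, so Lemma \ref{lem:hom}(b) shows that there
are no non-zero morphisms between $K$ and $C$. The subrepresentation $L$
above is also stable and vanishes at $o$. Hence the morphism $L\to C$ is
zero, and $L=K$.
\end{proof}

The construction \eqref{eq:raise} works in families over $M(D)_w$. Since
stability is open, each subset $\{\tau(X)\le t\}$ is closed in $M(D)_w$.
Thus we have:

\begin{coro}\label{coro:strata}
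The subsets $S_J=\{X\in M(D)_w\,;\,\tau(X)=\tau_J\}$, in increasing order
of $\tau_J$, form a stratification of $M(D)_w$.
\end{coro}

\section{{\bf The Wall Strata}}

Fix a wall $J$, and write $\sigma=\sigma_J$ and $\tau=\tau_J$. Let
\[ N_J=M(D'_J)\times
\{C\in M(D''_J)\,;\,C_a(1)\in C_x^{>\sigma}\}. \]
For $X\in S_J$, the pair $(K,C)$ of Proposition \ref{prop:break} lies in
$N_J$, because $v\in X(\tau)_x^\sigma$ and $\gr^\sigma C_x=0$.

\begin{lem}\label{lem:family}
Over $S_J$, the spaces $K_i\cap X(\tau)_i^s$ form subbundles of the
universal family. Hence $X\mapsto(K,C)$ is a morphism
$\pi\colon S_J\to N_J$.
\end{lem}
\begin{proof}
Let $\mathcal{G}$ be the closed subscheme of a product of Grassmann bundles
over $S_J$ which parametrizes the subrepresentations $K$ with
$\dim K_i=|W'_{J,i}|$ and
\[ \operatorname{rank}\bigl(K_i\to X(\tau)_i/X(\tau)_i^s\bigr)
\le\#\{s'\in W'_{J,i}\,;\,s'<s\}\quad\text{for all } i, s. \]
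Since $X(\tau)$ is semistable, \eqref{eq:deg} shows that all these
inequalities are equalities at every point of $\mathcal{G}$. By Proposition
\ref{prop:break}, the proper morphism $\mathcal{G}\to S_J$ is bijective.

A tangent vector to one of its fibers is a family of linear maps
$K_i\to C_i$ commuting with the arrows. The rank conditions say that these
maps are filtered. As $\Hom(K,C)=0$, the fibers are reduced points. Hence
$\mathcal{G}\to S_J$ is a surjective closed immersion, and it is an
isomorphism because $S_J$ is reduced. The ranks above are constant, which
gives our assertion.
\end{proof}

We call $J$ {\it exceptional} if $J=W^\circ$ and $a$ belongs to a relation
$o\xrightarrow{a}x\xrightarrow{b}p'$. In this case $C$ is one-dimensional,
and $(b,p')$ is a marking of $D'_J$.

\begin{prop}\label{prop:cell}
Let $Z\subset N_J$ be a locally closed subvariety isomorphic to an affine
space. If $J$ is exceptional, assume that $\wt(K_b)$ is constant on $Z$.
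Then $\pi^{-1}(Z)$ is either empty or an affine space.
\end{prop}
\begin{proof}
Let $K$ and $C$ now denote the universal families over $Z$, normalized so
that $\gr^\sigma K_x$ and $C_o$ are trivial. Set $E_i=K_i\oplus C_i$, with
the direct sum filtration. For a family $\xi$ of linear maps
$\xi_c\colon C_i\to K_j$, indexed by the arrows $c\colon i\to j$, define
\[ E_c=\begin{pmatrix}K_c&\xi_c\\0&C_c\end{pmatrix}. \]
Let $\mathcal{A}_1\to Z$ be the variety of those $\xi$ which satisfy the
following conditions:
\begin{itemize}
\item[(i)] $\xi_a(1)\in K_x^\sigma$, and its class in $\gr^\sigma K_x$ is
$1$,
\item[(ii)] $K_{c'}\xi_c+\xi_{c'}C_c=0$ for each relation
$p\xrightarrow{c}i\xrightarrow{c'}p'$.
\end{itemize}
Let $\mathcal{A}_2\to Z$ be the variety of linear forms $\psi$ on
$E_x^{>w}/E_x^{>\sigma}$ which take the value $1$ on the given generator of
$\gr^\sigma E_x=\gr^\sigma K_x$. It is an affine subbundle of a vector
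bundle.

\smallskip

We first show that $\mathcal{A}_1$ is empty or an affine subbundle of a
vector bundle. An equation in (ii) is vacuous unless $C_p\ne0$ and
$K_{p'}\ne0$. Suppose that $\dim C\ge2$. For such a relation, $C_c$
vanishes nowhere on $Z$, since otherwise $C_p$ would be a direct summand of
a stable representation. Hence the equation determines one coordinate of
$\xi_{c'}$. We have $c'\ne a$ by the definition of a marking, and
$\xi_{c'}$ occurs in no other equation. So our claim holds in this case.

Suppose that $\dim C=1$. Then (ii) is vacuous unless $J$ is exceptional,
in which case it reads $K_b(\xi_a(1))=0$. By assumption, the largest $s$
with $K_b(K_x^s)\ne0$ is constant on $Z$; we set $s=-\infty$ if $K_b=0$.
The equation defines a hyperplane in the affine space (i) if $s>\sigma$,
has no solution there if $s=\sigma$, and holds identically there if
$s<\sigma$. This proves the claim.

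\smallskip

Next, let $(\xi,\psi)\in\mathcal{A}_1\times_Z\mathcal{A}_2$. The vector
$v=E_a(1)$ lies in $E_x^\sigma$, and $\psi(v)=1$. Define $X$ from $E$ by
giving $X_o$ the weight $u$ and setting
\[ X_x^s=\begin{cases}
\{e\in E_x^s\,;\,\psi(e)=0\}&\text{if } w<s\le\sigma,\\
E_x^s&\text{otherwise.}
\end{cases} \]
Then $X$ has type $D$, $\wt(v)=w$ and $X(\tau)=E$. By Proposition
\ref{prop:break}, it is a point of $\pi^{-1}(Z)$.

Conversely, consider the universal family $X$ over $\pi^{-1}(Z)$, with
$X_o$ trivial. The class of $v$ trivializes $\gr^\sigma X(\tau)_x$, so the
subrepresentation and the quotient of Lemma \ref{lem:family} are
canonically the pull-backs of $K$ and $C$. Locally, we choose filtered
splittings of the maps $X(\tau)_i\to C_i$. They identify $X(\tau)$ with $E$
for some $\xi\in\mathcal{A}_1$. The hyperplane
$X_x^{>w}\subset X(\tau)_x^{>w}$ contains $X(\tau)_x^{>\sigma}$ and does
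not contain $v$. Hence it defines an element $\psi\in\mathcal{A}_2$, and the
construction above recovers $X$ from $(\xi,\psi)$.

\smallskip

It remains to remove the choice of splittings. They form a torsor under the
vector bundle $\mathcal{H}$ of families of filtered maps
$h_i\colon C_i\to K_i$. A change of splittings translates $\xi$ by
\[ (\delta h)_c=h_jC_c-K_ch_i\qquad(c\colon i\to j). \]
These translations preserve $\mathcal{A}_1$, and $\delta$ is injective on
each fiber because $\Hom(C,K)=0$. If $\mathcal{A}_1$ is non-empty, it has a
section, since $Z$ is affine, and we can choose an affine subbundle
$\mathcal{B}\subset\mathcal{A}_1$ complementary to $\delta\mathcal{H}$.
There is exactly one choice of splittings for which $\xi\in\mathcal{B}$, so
these local choices glue. The two constructions therefore give mutually
inverse morphisms, and
\[ \pi^{-1}(Z)\simeq\mathcal{B}\times_Z\mathcal{A}_2 . \]
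The right-hand side is the total space of a vector bundle over $Z$. Vector
bundles on an affine space are trivial by the Quillen--Suslin theorem
\cite{Qui76, Sus76}, which completes the proof.
\end{proof}

\section{{\bf Existence of Affine Pavings}}

\begin{defi}
A coprime datum is {\it admissible} if each connected component of the full
subquiver on its thick vertices either has at most one arrow, or has
$d_i\le3$ at all its vertices.
\end{defi}

Our main result is the following.

\begin{thm}\label{thm:main}
If $D$ is admissible, then $M(D)$ is paved.
\end{thm}

Define the {\it size} of $D$ to be
\[ |D|=\Bigl(\sum_{i\text{ thick}}d_i,\ \ \sum_id_i,\ \ \sum_i(d_i-1),\ \
\#\Omega\Bigr)\in\Z_{\ge0}^4 , \]
and order sizes lexicographically. Size and admissibility are unchanged by
duality and by the perturbation of Lemma \ref{lem:perturb}.

We need two reductions for data without thin vertices. The first is the
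usual localization for quiver moduli (see \cite{Rei08, Wei13}), and we
include the proof for filtered representations. Given an arrow $a$, let
$\widetilde Q$ be the quiver with vertex set $I\times\Z$ which has an arrow
$(i,n)\to(j,n+\delta_{c,a})$ for each arrow $c\colon i\to j$ and each
$n\in\Z$. A {\it lift} of $D$ is a datum on a full subquiver of
$\widetilde Q$ obtained by distributing each $W_i$ among the vertices
$(i,n)$. A lift of a coprime datum is coprime.

\begin{prop}\label{prop:cycle}
Let $D$ be coprime with $R=\emptyset$, and let $a$ lie on a cycle of the
underlying graph of $Q$. Then every lift $\widetilde D$ satisfies
$|\widetilde D|<|D|$. If all the $M(\widetilde D)$ are paved, then so is
$M(D)$.
\end{prop}
\begin{proof}
Passing to a lift does not increase the first three entries of the size. If
the third is unchanged, then each $W_i$ lies at a single vertex $(i,n_i)$.
In this case each arrow lifts at most once, and some arrow of the cycle does
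not lift. Hence $|\widetilde D|<|D|$.

Let $\C^*$ act on $M(D)$ by rescaling $X_a$. If $X$ is a fixed point, the
group of pairs $(z,g)$, with $g$ an isomorphism from $X$ to $z\cdot X$, is
an extension of $\C^*$ by the scalars. It is a torus and the extension
splits. Hence $X$ has a grading, unique up to a shift, which makes it a
representation of a lift $\widetilde D$.

Conversely, a stable representation of type $\widetilde D$ is stable as a
representation of type $D$. Indeed, under the action of $\C^*$ defined by
the grading, any subrepresentation tends to a graded one of the same
dimension whose degree is at least as large. Up to a shift, only finitely
many $M(\widetilde D)$ are non-empty, since their quivers must be connected.
We obtain a bijective morphism from a finite disjoint union of irreducible
projective varieties $M(\widetilde D)$ onto the smooth variety
$M(D)^{\C^*}$. It is an isomorphism by Zariski's main theorem.

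By the theorem of Bia{\l}ynicki-Birula \cite{BB73, BB76}, the attracting
sets of the components of the fixed locus form a stratification of $M(D)$,
and each is locally the product of its component with a $\C^*$-module having
positive weights. Over an affine space $Z$ in such a component, the
attracting set is the spectrum of a graded algebra. Its augmentation ideal
$\mathfrak m$ has $\mathfrak m/\mathfrak m^2$ projective, and a graded
splitting identifies the algebra with the symmetric algebra of this module.
So the attracting set of $Z$ is a vector bundle over $Z$, and hence an
affine space.
\end{proof}

\begin{prop}\label{prop:leaf}
Let $D$ be coprime with all $d_i\in\{2,3\}$. Suppose that the underlying
graph of $Q$ is a tree with at least one edge, and that $M(D)\ne\emptyset$.
Then $M(D)\simeq M(D_1)$ for an admissible datum $D_1$ with $|D_1|<|D|$.
\end{prop}
\begin{proof}
Choose a leaf $y$. By duality, we may assume that its arrow is $y\to x$.
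Let $X$ be stable and let $s$ be the smallest weight at $y$. Replacing $X_y$
by $X_y^{>s}$ gives a subrepresentation of degree $-s\dim\gr^sX_y$. Hence
all the weights at $y$ are positive, and the map $X_y\to X_x$ is injective.

Thus $D$ arises from the construction in Lemma \ref{lem:extra}(a). Since
$d_x\le3$, the construction in Lemma \ref{lem:extra}(b) also applies. It
gives a datum $D_1$ with the same stable objects, in which every semistable
object is stable. The multiplicities of $D_1$ have greatest common divisor
one. This is clear if a thin vertex was added, and otherwise $y$ had a
single weight, of multiplicity $d_x$. By Lemma \ref{lem:perturb}, we may
take $D_1$ to be coprime. All its dimensions are at most three, and it has
lost the thick vertex $y$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
We prove the following two statements for admissible data by simultaneous
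induction on the size.
\begin{itemize}
\item[$\mathbf{A}(D)$:] For every marking of $D$ and every $w$, the stratum
$M(D)_w$ is paved.
\item[$\mathbf{B}(D)$:] The variety $M(D)$ is paved.
\end{itemize}

We begin with $\mathbf{A}(D)$. We may assume that $D$ is generic and that
the marking is $a\colon o\to x$. The stratum $M(D)_\infty$ is the moduli
space of an admissible datum with one arrow fewer, so it is paved.

Let $w\in W_x$. By Corollary \ref{coro:strata}, it suffices to pave each
$S_J$. The data $D'_J$ and $D''_J$ are coprime by Lemma \ref{lem:wall}. Their
dimension vectors are strictly smaller than that of $D$, so they are
admissible and of smaller size. The second factor of $N_J$ is a union of
strata for the marking $(a,o)$, or all of $M(D''_J)$ if $x$ is not a vertex
of $D''_J$. Hence it is paved by $\mathbf{A}(D''_J)$ or
$\mathbf{B}(D''_J)$. The first factor is paved by $\mathbf{B}(D'_J)$. If $J$
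is exceptional, we use $\mathbf{A}(D'_J)$ instead, to obtain a paving on
whose cells $\wt(K_b)$ is constant. By Proposition \ref{prop:cell}, the
inverse images of the cells of $N_J$ form a paving of $S_J$.

Let us prove $\mathbf{B}(D)$. If some arrow has a thin end, then $D$ has a
marking, and $\mathbf{B}(D)$ follows from $\mathbf{A}(D)$. Assume that there
is no such arrow. If $Q$ is disconnected, then $M(D)$ is empty. If $Q$ is
connected and has at most one arrow, then $M(D)$ is finite, because two
Borel subgroups have finitely many orbits on a space of matrices. In the
remaining case, admissibility gives $d_i\in\{2,3\}$ for all $i$, and
$R=\emptyset$. If the underlying graph is a tree, we apply Proposition
\ref{prop:leaf}. Otherwise we apply Proposition \ref{prop:cycle}, noting
that all the lifts have dimensions at most three and are therefore
admissible.
\end{proof}

Taking $R=\emptyset$ and a single weight at each vertex, we obtain:

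\begin{thm}\label{thm:quiver}
Let $Q$ be a finite quiver without oriented cycles, and let $d$ be
$\theta$-coprime. Suppose that each connected component of the full
subquiver on $\{i\,;\,d_i\ge2\}$ either has at most one arrow, or has
$d_i\le3$ at all its vertices. Then $M^\theta(Q,d)$ has an affine paving.
In particular, this holds in each of the following cases.
\begin{enumerate}
\item Every arrow has an end $i$ with $d_i\le1$.
\item We have $d_i\le3$ for every vertex $i$.
\end{enumerate}
\end{thm}

\section{{\bf Quotients of Flag Varieties}}

Let $r\ge2$. By a flag variety we mean a variety of partial flags in
$\C^r$. We call it {\it small} if it consists of the lines, of the
hyperplanes, or of the incident pairs of a line and a hyperplane.

\begin{thm}\label{thm:flags}
Let $Y$ be a product of flag varieties, all but at most two of which are
small. For any ample linearization for which every semistable point is
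stable, the quotient $Y\git SL_r$ has an affine paving.
\end{thm}
\begin{proof}
If $Y$ has at most two factors, it has finitely many orbits and the quotient
is finite. Assume that it has at least three.

The linearization assigns a number $\alpha_G>0$ to each subspace $G$ in
each of the flags. Set $\mu=\frac1r\sum_G\alpha_G\dim G$. By Mumford's
criterion \cite[Chapter 4]{MFK94}, a point is stable (resp.\ semistable) if
and only if
\[ \sum_G\alpha_G\dim(K\cap G)-\mu\dim K<0\quad(\text{resp.}\ \le0) \]
for all subspaces $0\ne K\ne\C^r$.

Order the factors so that all but the first two are small. Take a vertex $x$
of dimension $r$, with the filtration for which the degree of $K$ is the
contribution of the first flag minus $\mu\dim K$. Add the second flag by
Lemma \ref{lem:extra}(a), and the others by Lemma \ref{lem:extra}(b). The
resulting datum $D$ has a thin vertex, so Lemma \ref{lem:perturb} applies,
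and $Y\git SL_r\simeq M(D)$. At most one arrow joins two thick vertices.
Hence Theorem \ref{thm:main} gives our assertion.
\end{proof}

\begin{coro}
For every ample linearization without strictly semistable points, the
following quotients have affine pavings.
\begin{enumerate}
\item $(\PP^{r-1})^n\git SL_r$, for all $r$ and $n$.
\item $Y\git SL_3$, where $Y$ is any product of flag varieties of $SL_3$.
\item $F\git T$, where $F$ is any flag variety of $\C^r$ and $T$ is the
diagonal torus of $PGL_r$.
\end{enumerate}
\end{coro}
\begin{proof}
In (a) and (b), all the factors are small.

In (c), the linearization is given by numbers $\alpha_G>0$ and
$\lambda_1,\dots,\lambda_r$ with
$\sum_G\alpha_G\dim G+\sum_j\lambda_j=0$. A flag is stable (resp.\
semistable) if and only if
\begin{equation}\label{eq:torus}
\sum_G\alpha_G\dim(\C^S\cap G)+\sum_{j\in S}\lambda_j<0
\quad(\text{resp.}\ \le0)
\end{equation}
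for every non-empty proper subset $S$ of $\{1,\dots,r\}$.

Take a vertex $x$ of dimension $r$, filtered so that a subspace $K$ has
degree $\sum_G\alpha_G\dim(K\cap G)-N\dim K$. Add $r$ thin vertices of
weights $N+\lambda_j$, each with one arrow to $x$. A subrepresentation
consists of a set $S$ of thin vertices and a subspace $K$ containing the
corresponding vectors. Its degree is $N(|S|-\dim K)$ plus a quantity bounded
independently of $N$. For $N\gg0$, a representation is therefore
(semi)stable if and only if the $r$ vectors form a basis and
\eqref{eq:torus} holds in this basis. Hence $F\git T$ is the moduli space of
this datum, and we conclude by Lemma \ref{lem:perturb} and Theorem
\ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:open}
The proof of Proposition \ref{prop:cell} uses $d_o=1$ in an essential way.
The non-zero class of $v$ in $\gr^\sigma K_x$ is normalized by the scalar
automorphisms of $K$, and all the remaining conditions are affine linear.
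For a vertex of larger dimension, the corresponding condition is the
invertibility of a matrix, which does not define an affine space. Our method
thus leaves Reineke's conjecture open in general, for instance for
configurations of an arbitrary number of lines in $\PP^4$.
\end{rem}

\end{document}
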